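# The full knot Floer complex of satellites of wrapping number two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We lift Zibrowius's computation of the Heegaard Floer multicurves of double tangles to the full knot Floer complex. If a pattern $P$ has wrapping number two and winding number zero, then the complex of $P(K)$ over $\mathbb F_2[U,V]$ is a direct sum of boxes and the complex of the unknot's satellite with $-2\tau(K)$ twists. This answers a question of Lewark and Zibrowius about $\tau$. For winding number $\pm2$, the splitting fails over $\mathbb F_2[U,V]$ but holds after setting $U=V$. Both results extend to all cap-trivial tangles.

## 1. Introduction

A satellite $P(K)$ of wrapping number two is cut by a Conway sphere into two tangles. One depends only on the pattern $P$. The other is the double tangle $T_K$, a pair of zero-framed parallel strands tied into $K$. Zibrowius [Zib22] computed the Heegaard Floer multicurve $\gamma_{T_K}$, and with it $\widehat{HFK}(P(K))$.

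The multicurve gluing theorem does not recover the differentials in the knot Floer complex of $P(K)$, so it does not compute concordance invariants. The goal of this paper is to recover them. We first recall the two invariants involved. Throughout, $\mathbb F=\mathbb F_2$ and $O$ is the unknot.

### 1.1. A brief review of the multicurve $\gamma_{T_K}$

The invariant $\gamma_T$ of a Conway tangle $T$ is a collection of immersed curves on the four-punctured sphere [Zib20]. As in [Zib22], $\mathbf r_m$ denotes the rational curve of slope $m$, and $\mathbf s_{2\ell}$, $\bar{\mathbf s}_{2\ell}$ denote the two special curves of slope $\infty$ and length $2\ell$.

**Theorem 1.1** ([Zib22, Main Theorem and Theorem 1.7]). *If $HFK^-(K)\cong\mathbb F[U]\oplus\bigoplus_i\mathbb F[U]/U^{\ell_i}$, then*
$$\gamma_{T_K}=\mathbf r_{4\tau(K)}\cup\bigcup_i\,(\mathbf s_{2\ell_i}\cup\bar{\mathbf s}_{2\ell_i}).$$

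Let $P_t$ be the pattern $P$ with $t$ right-handed full twists added, and let $\gamma_P$ be the multicurve of the mirror of the pattern tangle. Pairing $\gamma_P$ with the rational component gives two copies of $\widehat{HFK}(P_{-2\tau(K)}(O))$. The special components contribute a space of dimension
$$n(P,K)=\sum_i\dim HF(\gamma_P,\mathbf s_{2\ell_i}\cup\bar{\mathbf s}_{2\ell_i}).$$

### 1.2. A brief review of the full knot Floer complex

The full complex $\mathcal{CFK}(K)$ is a bigraded free chain complex over $R=\mathbb F[U,V]$. A *box* is a complex with four generators, in any overall bigrading, and differential
$$\partial a=Ub+Vc,\qquad \partial b=Vd,\qquad \partial c=Ud,\qquad \partial d=0.$$

Setting $U=V$ and taking homology gives unoriented knot Floer homology $HFK'(K)$, a $\delta$-graded $\mathbb F[U]$-module. The largest grading of a non-torsion element is the concordance invariant $\upsilon(K)=\Upsilon_K(1)$ [OSS17b]. We write $[d]$ for raising gradings by $d$.

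### 1.3. The Main Theorem

**Main Theorem.** *Let $K\subset S^3$ be a knot, $P$ a pattern of wrapping number two, and $J=P_{-2\tau(K)}(O)$.*

1. *If $P$ has winding number $0$, there is a bigraded homotopy equivalence over $\mathbb F[U,V]$*
$$\mathcal{CFK}(P(K))\simeq\mathcal{CFK}(J)\oplus\big(\tfrac18n(P,K)\text{ boxes}\big).$$
2. *If $P$ has winding number $\pm2$, there is a $\delta$-graded isomorphism*
$$HFK'(P(K))\cong HFK'(J)[-2\tau(K)]\oplus(\mathbb F[U]/U)^{n(P,K)/4}.$$

*In both cases, the gradings of the additional summands are determined by $P$ and the bigraded module $HFK^-(K)$.*

**Example 1.2.** For the positive Whitehead pattern $W^+$, the curve $\gamma_P$ meets each of $\mathbf s_{2\ell}$ and $\bar{\mathbf s}_{2\ell}$ in $8\ell$ points. So there are $2\sum\ell_i$ boxes. For $K=T_{2,3}$, the knot $J$ is the twist knot $5_2$, whose complex is that of the trefoil plus one box. Hence $W^+(T_{2,3})$ has the complex of the trefoil plus three boxes, in agreement with [Hed07, HKL16].

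### 1.4. A generalisation of the Main Theorem

A Conway tangle is *cap-trivial* if its $\infty$-filling is the unknot. Double tangles are examples, as are the quotient tangles of all strongly invertible knots. We normalise such a tangle $T$ to have horizontal connectivity. Then $\gamma_T$ has a single rational component $\mathbf r_{2k(T)}$, which is the invariant of the rational tangle $Q_{2k(T)}$.

**Theorem 1.3.** *Let $L$ be an oriented knot or link formed by a cap-trivial tangle $T$ and an arbitrary Conway tangle. Let $L_Q$ be obtained by replacing $T$ with $Q_{2k(T)}$.*

1. *If the strands of $T$ are antiparallel, then $\mathcal{CFL}(L)$ is homotopy equivalent over $R$ to the direct sum of $\mathcal{CFL}(L_Q)$ and some boxes.*
2. *If they are parallel, then $HFL'(L)\cong HFL'(L_Q)[-\lambda]\oplus(\mathbb F[U]/U)^N$ for some $N\geq0$. Here $\lambda$ is the linking number of the $2k(T)$-filling of $T$, with the parallel orientation.*

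### 1.5. Consequences and questions: concordance invariants

Lewark and Zibrowius proved a formula for the $\mathbb F_2$-Rasmussen invariant of satellites with wrapping number two and winding number zero. They asked whether its analogue holds for $\tau$ [LZ22, Question 2.9]. It does.

**Corollary 1.4.** *If $P$ has wrapping number two and winding number zero, then*
$$\tau(P(K))=\tau(P_{-2\tau(K)}(O))$$
*for every knot $K$. The same identity holds with the outer $\tau$ replaced by $\varepsilon$, $\nu^+$, $\Upsilon$, $V_s$ or $\varphi_j$.*

**Corollary 1.5.** *If $P$ has wrapping number two and winding number $\pm2$, then*
$$\upsilon(P(K))=\upsilon(P_{-2\tau(K)}(O))-2\tau(K).$$
*In particular, for odd $q$, the cable $C_{2,q}(K)$ has $\upsilon=-\frac{q-1}2$ if $q>4\tau(K)$, and $\upsilon=-\frac{q+1}2$ if $q<4\tau(K)$.*

The formula for $\tau$ was known for Whitehead doubles [Hed07] and for Levine's doubling operators [Lev12]. Chen and Hanselman compute satellite complexes modulo $UV$ for $(1,1)$-patterns [CH23]. Chen, Zemke and Zhou express the full complex of a satellite as a tensor product with a bimodule. They compute this bimodule for L-space patterns and derive formulae for $\tau$ [CZZ24, CZZ25]. For cables and braided patterns, see also [Zha26, Eld26]. The Main Theorem places no condition on the pattern tangle. For cables, Corollary 1.5 decides between the two values allowed by Chen's inequality [Che16].

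### 1.6. Consequences and questions: sharpness

Neither hypothesis of part (1) can be dropped. Moreover, among the invariants $\Upsilon(t)$ with $0<t\le1$, only $\Upsilon(1)$ satisfies a formula like Corollary 1.5.

**Proposition 1.6.**

1. *For $P=C_{2,3}$ and $K=T_{2,3}$, the splitting in part (1) of the Main Theorem fails, even modulo $V$ and without gradings.*
2. *For each $0<t<1$, the value $\Upsilon_{C_{2,1}(K)}(t)$ is unbounded among knots with $\tau(K)=0$.*
3. *There are a pattern $P$ of winding number zero and wrapping number four and a knot $K$ with $\tau(K)=0$ such that $\tau(P(K))\ne\tau(P(O))$.*

We leave the following open.

**Question 1.7.** For winding number $\pm2$, is there a closed formula for the full complex of $P(K)$ in terms of $\mathcal{CFK}(K)$ and the complexes of the knots $P_t(O)$?

### Outline of the paper

In Section 2, we use Zemke's link cobordism maps to compose morphisms between Conway tangles, following a standard construction from Khovanov homology [Kho02]. In Section 3, we compute the morphisms between $T$ and $Q_{2k(T)}$. In Section 4, we show that $Q_{2k(T)}$ is a direct summand of $T$ and prove the Main Theorem. Section 5 proves the consequences.

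Factoring multiplication by $U$ through a simpler link is an idea from [AE20, JMZ20]. Splitting off a summand with cobordism maps is an idea from [Zem19c].

## 2. Review and conventions

### 2.1. Conway tangles and multicurves

Fix a ball $B$ with *left ends* $1,2$ and *right ends* $3,4$ on its boundary. A Conway tangle consists of two arcs in $B$ with these ends. It has *horizontal connectivity* if it joins $1$ to $4$ and $2$ to $3$.

The trivial tangle $Q_\infty$ joins $1$ to $2$ and $3$ to $4$. The trivial tangle $Q_0=T_O$ has horizontal connectivity, and $Q_m$ is obtained from it by adding $m$ left-handed half twists.

Let $L(T_0,T_1)\subset -B\cup B=S^3$ be the union of the mirror of $T_0$ with $T_1$. The $m$-filling of $T$ is $L(Q_m,T)$. In particular, $L(Q_m,T_K)=C_{2,m}(K)$. From now on, *cap-trivial* means that $T$ has horizontal connectivity and $L(Q_\infty,T)$ is the unknot. Each $Q_{2k}$ is cap-trivial.

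We use three facts about multicurves.

**(M1)** The space $HF(\gamma_{T_0},\gamma_{T_1})$ is isomorphic to $\widehat{HFL}(L(T_0,T_1))$ if this link has two components, and to $\widehat{HFK}(L(T_0,T_1))\otimes\mathbb F^2$ if it is a knot. The isomorphism respects relative bigradings. The generators of $\mathbb F^2$ have equal $\delta$-gradings and consecutive Alexander gradings [Zib20, Theorem 5.9].

**(M2)** If $T$ is cap-trivial, then $\gamma_T$ consists of one curve $\mathbf r_{2k(T)}$ and some curves $\mathbf s_{2\ell}$ and $\bar{\mathbf s}_{2\ell}$, all with trivial local systems. This is [Zib22, Theorem 1.3]. It is stated there for double tangles, as a special case of the result for cap-trivial tangles, and its proof uses only cap-triviality.

**(M3)** Each of $HF(\mathbf r_{2k},\mathbf s_{2\ell})$ and $HF(\mathbf r_{2k},\bar{\mathbf s}_{2\ell})$ has dimension $4\ell$ [Zib22, Lemma 6.3] and lies in a single $\delta$-grading [KWZ21, Lemma 4.17].

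### 2.2. Link Floer complexes and cobordism maps

Let $L$ be an oriented link with alternating basepoints of types $w$ and $z$, at least two on each component. In the complex $\mathcal{CFL}(L)$, all $w$-basepoints are weighted by $U$ and all $z$-basepoints by $V$. Unless other basepoints are specified, there is one pair per component.

We use the bigrading $(\mathrm{gr}_w,\mathrm{gr}_z)$ normalised as in [Zem19b]. The degrees of $U$, $V$ and $\partial$ are $(-2,0)$, $(0,-2)$ and $(-1,-1)$. Put
$$A=\tfrac12(\mathrm{gr}_w-\mathrm{gr}_z),\qquad\delta=\tfrac12(\mathrm{gr}_w+\mathrm{gr}_z).$$
Let $R_{(i,j)}$ be a copy of $R$ generated in degree $(i,j)$, with zero differential.

A *decorated cobordism* $(W,\Sigma)$ is an oriented link cobordism in which $\Sigma$ is divided into regions $\Sigma_w$ and $\Sigma_z$, compatibly with the basepoints. Every component of $\Sigma$ must contain a dividing arc. Ends may be empty or disconnected. For us, each component of $W$ is $S^4$ minus some balls.

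**(L1)** A decorated cobordism induces an $R$-linear chain map, well defined up to homotopy. These maps respect identities, composition and diffeomorphisms, and disjoint unions give tensor products [Zem19a, Theorems A and B].

**(L2)** The map changes $\mathrm{gr}_w$ by $-\frac12\chi(W)+\chi(\Sigma_w)-\frac12\beta$, where $\beta$ is the number of $w$-basepoints on $\partial W$. The same formula holds for $z$ [Zem19b, Theorem 1.4].

**(L3)** Attaching a tube with both feet in $\Sigma_w$ multiplies the map by $U$. Attaching one with both feet in $\Sigma_z$ multiplies it by $V$. See [JZ18, Lemma 5.3], and [JMZ20, Lemma 3.1] with the paragraph following it.

**(L4)** Adding a pair of basepoints to a component tensors the complex with $R_{(\frac12,-\frac12)}\oplus R_{(-\frac12,\frac12)}$ [Zem19a, Section 4]. The complex of the two-component unlink is $R_{(\frac12,\frac12)}\oplus R_{(-\frac12,-\frac12)}$.

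**(L5)** Let $L$ have two components and linking number $\lambda$. Reversing the second component exchanges two basepoints in a Heegaard diagram, so it does not change the complex with $U=V$. It changes $\mathrm{gr}_w$ by $\lambda-2A_2$ and $A$ by $-2A_2$, where $A_2\in\frac\lambda2+\mathbb Z$ is the Alexander grading of that component [OS08, Section 8]. So it preserves the parity of $\mathrm{gr}_w$ and raises $\delta$ by $\lambda$.

### 2.3. Morphisms between tangles

Fix an orientation of the four ends that is compatible with $Q_0$. It is *parallel* if the strands of $Q_0$ run in the same direction, and *antiparallel* otherwise. All tangles and cobordisms are oriented compatibly with this choice.

A tangle is *transverse* if both its arcs join a left end to a right end. In the parallel case, every Conway tangle is transverse.

A *decoration* of a tangle is a finite set of points cutting it into intervals, coloured alternately $w$ and $z$. We require the left ends to have colour $w$ and the right ends colour $z$. By default, we use one point on each arc from left to right, and none on other arcs.

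We also write $T^w$ for the decoration whose $z$-part is a small neighbourhood of the right ends. Symmetrically, the $w$-part of $T^z$ is a small neighbourhood of the left ends. For transverse $T$, both agree with the default after sliding the points along the arcs.

If $T_0$ or $T_1$ is transverse, every component of $L(T_0,T_1)$ carries both colours. Put one basepoint in each coloured interval of this link, and define
$$C(T_0,T_1)=\mathcal{CFL}(L(T_0,T_1))[-\tfrac12,-\tfrac12],\qquad H(T_0,T_1)=H_*(C(T_0,T_1)).$$

Let $S\subset I\times B$ be a cobordism from $T_0$ to $T_1$ made of isotopies and $j$ saddles. Let $S^w$ be the decoration whose $z$-region is a collar of $I\times\{3,4\}$. Viewed as a cobordism from the empty set to $L(T_0^w,T_1^w)$, it defines a class
$$[S^w]\in H(T_0^w,T_1^w).$$
By (L2), this class has degree $(-j,0)$. Symmetrically, there is a class $[S^z]$ of degree $(0,-j)$. For transverse $T$, let $1_T$ be the class of $I\times T$. We write $\bar S$ for $S$ run backwards.

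**Lemma 2.1.** *In each statement, suppose that at most one of the tangles involved is not transverse.*

1. *There are chain maps $C(T_1,T_2)\otimes_RC(T_0,T_1)\to C(T_0,T_2)$ of degree $(0,0)$, which are associative up to homotopy.*
2. *We have $[S_2^w][S_1^w]=[(S_2\circ S_1)^w]$, and likewise for $z$. Multiplication by $1_T$ is homotopic to the identity.*
3. *If $S$ is a single saddle starting at a transverse tangle $T$, then $[\bar S^w][S^w]=U1_T$ and $[\bar S^z][S^z]=V1_T$.*

*Proof.* Given $T_0,\dots,T_r$, let $D$ be a $(2r+2)$-gon with alternate sides $e_0,\dots,e_r$. Set
$$W=(D\times\partial B)\cup\bigcup_i(e_i\times B),\qquad \Sigma=(D\times\{1,2,3,4\})\cup\bigcup_i(e_i\times T_i).$$
Colour $D\times\{1,2\}$ by $w$ and $D\times\{3,4\}$ by $z$, and give $e_i\times T_i$ the product decoration. The manifold $W$ is $S^4$ minus $r+1$ balls. The pair $(W,\Sigma)$ is a decorated cobordism from the disjoint union of the links $L(T_{i-1},T_i)$ to $L(T_0,T_r)$.

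The case $r=2$ defines the product. Both ways of composing two products give the cobordism for $r=3$, so associativity follows from (L1).

To find the degree, let $m_i$ be the number of dividing points on $T_i$, and let $m=m_0+m_1+m_2$. The tangle $T_i$ has $\frac{m_i}2+1$ intervals of colour $w$, and its strips are attached to $D\times\{1,2\}$ along two edges. Hence
$$\chi(\Sigma_w)=2+\sum_i\left(\tfrac{m_i}2-1\right)=\tfrac m2-1.$$
Also $\beta=m$ and $\chi(W)=-1$. By (L2), the map changes $\mathrm{gr}_w$ by $-\frac12$, and the same holds for $\mathrm{gr}_z$. The shift in the definition of $C$ makes this degree zero.

For (2), fill both incoming ends of $W$ with $S_1$ and $S_2$. The result is $S_2\circ S_1$ in a four-ball. Filling one end with $I\times T$ gives a product cobordism.

For (3), the surface $\bar S\circ S$ is $I\times T$ with a tube attached along the core of the band. In the decoration of type $w$, both feet lie in the $w$-region. Now apply (L3), and argue symmetrically for $z$. ∎

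In particular, for transverse $T_1,T_2$ and any tangle $X$, a class $x\in H(T_1,T_2)$ induces a chain map $x_*\colon C(X,T_1)\to C(X,T_2)$. Up to homotopy, $x_*$ depends $R$-linearly on $x$ and is compatible with products.

## 3. Computations in link Floer theory

### 3.1. Boxes and zigzags

The algebra in this subsection is familiar from the study of thin knots; compare [Pet13, Lemma 7]. A *complex* is a finitely generated free bigraded complex over $R$.

Let $\mathfrak m=(U,V)$. Every complex is homotopy equivalent to a *minimal* one, meaning that $\partial C\subset\mathfrak mC$. For minimal $C$, write
$$\partial\equiv U\Phi+V\Psi\pmod{\mathfrak m^2},$$
where $\Phi$ and $\Psi$ are endomorphisms of $\widehat C=C/\mathfrak mC$. Both preserve $\delta$, while $\Phi$ raises $A$ by one and $\Psi$ lowers it by one. Since $\partial^2=0$, they make $\widehat C$ a module over $\Lambda=\mathbb F[\Phi,\Psi]/(\Phi^2,\Psi^2)$. Chain maps between minimal complexes induce $\Lambda$-linear maps.

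A *zigzag* is a $\Lambda$-module in a single $\delta$-grading with a basis in consecutive Alexander gradings, consisting alternately of sources and sinks. Each source is sent to its upper neighbour by $\Phi$ and to its lower neighbour by $\Psi$, or to zero if that neighbour is missing. Sinks are killed by both maps.

If a zigzag has odd dimension, its $\Phi$-homology and its $\Psi$-homology are one-dimensional. They are represented by its two ends. If it has even dimension, one of the two homologies is two-dimensional and the other vanishes.

**Lemma 3.1.** *Every complex is homotopy equivalent to the direct sum of some boxes and a minimal complex $C_0$ for which $\widehat C_0$ is a sum of zigzags. If $U$ and $V$ are both null-homotopic, then $C_0=0$.*

*Proof.* Let $C$ be minimal and $a\in C$ homogeneous. Write $\partial a=Ub+Vc$. Then $U\partial b=V\partial c$, so $\partial b=Vd$ and $\partial c=Ud$ for some cycle $d$. Thus $a$ determines a chain map from a box to $C$, and $\hat d=\Phi\Psi\hat a$.

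Suppose that $\hat d\neq0$. Choose a homogeneous $\phi\in\mathrm{Hom}_R(C,R)$ with $\hat\phi(\hat d)=1$. Apply the same construction to $\phi$ in the dual complex and dualise. This gives a chain map from $C$ to a box which, modulo $\mathfrak m$, sends $\hat d$ to the last generator.

The composite map between the two boxes reduces to a $\Lambda$-linear map $\Lambda\to\Lambda$ that is non-zero on $\Phi\Psi$. This is an isomorphism, so the composite is an isomorphism by Nakayama's lemma. Hence the box is a direct summand of $C$. Repeating this, we reach a summand $C_0$ on which $\Phi\Psi=0$.

Choose a graded complement $M$ of $N=\operatorname{im}\Phi+\operatorname{im}\Psi$ in $\widehat C_0$. Both maps kill $N$. The graded maps $\Phi,\Psi\colon M\to N$ form a representation of a disjoint union of quivers of type A with alternating orientation. By Gabriel's theorem, it is a sum of interval representations, and these are the zigzags.

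Finally, suppose that $U=\partial h+h\partial$ on $C_0$. The linear terms give $\Phi\hat h+\hat h\Phi=\mathrm{id}$, so the $\Phi$-homology vanishes. If $V$ is null-homotopic too, the $\Psi$-homology also vanishes. Then there are no zigzags. ∎

### 3.2. Cutting the band

In the rest of this section, the orientation is antiparallel. Put $F=R_{(-1,0)}\oplus R_{(0,-1)}$.

Let $T$ be cap-trivial. Attach a band to $T$ near $\partial B$, parallel to the arc of the framing between the ends $3$ and $4$. This band is compatible with the orientation. The result consists of a boundary-parallel arc from $3$ to $4$ and, separated from it by a disc, an arc whose closure is $L(Q_\infty,T)$. Since that closure is the unknot, the result is isotopic to $Q_\infty$.

Let $S_T$ be this saddle from $T$ to $Q_\infty$. Set
$$\sigma_T=[S_T^w]\in H(T,Q_\infty^w),\qquad\bar\sigma_T=[\bar S_T^w]\in H(Q_\infty^w,T).$$
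Both classes have degree $(-1,0)$, and Lemma 2.1 gives
$$\bar\sigma_T\sigma_T=U1_T.\tag{3.1}$$
The links involved are unknots with four basepoints, so by (L4),
$$C(T,Q_\infty^w)\simeq F\simeq C(Q_\infty^w,T).\tag{3.2}$$
The same statements hold for $Q_\infty^z$, with degree $(0,-1)$ and with $V$ in place of $U$.

**Lemma 3.2.** *Let $T_0,T_1$ be cap-trivial. On $C(T_0,T_1)$, multiplication by $U$ is homotopic to a composite of two maps of degree $(-1,0)$ through $F$. Multiplication by $V$ is homotopic to a composite of two maps of degree $(0,-1)$ through $F$.*

*Proof.* Multiply first by $\sigma_{T_1}$ and then by $\bar\sigma_{T_1}$, and use (3.1) and (3.2). The case of $V$ is symmetric. ∎

### 3.3. The filling along the rational component

**Proposition 3.3.** *Let $T$ be cap-trivial and $Q=Q_{2k(T)}$. Each of $C(Q,T)$ and $C(T,Q)$ is homotopy equivalent to the direct sum of $R_{(0,0)}\oplus R_{(-1,-1)}$ and some boxes.*

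*Proof.* Let $C$ be either complex, and let $C_0$ be the summand from Lemma 3.1. The factorisations of Lemma 3.2 restrict to $C_0$.

*Step 1: dimensions modulo four.* Put $k=k(T)$. The space $HF(\mathbf r_{2k},\mathbf r_{2k})$ is the homology of the two-component unlink, so it has one generator in each of two consecutive $\delta$-gradings. By (M1)–(M3), the dimension of $\widehat{HFL}(L(Q,T))$ is therefore $1$ modulo $4$ in two $\delta$-gradings, and $0$ modulo $4$ in all others.

The same holds for the mirror link $L(T,Q)$. A box contributes four generators to a single $\delta$-grading, so it also holds for $\widehat C_0$.

*Step 2: the homologies of $\Phi$ and $\Psi$.* The complex $C_0/V$ is a sum of copies of $\mathbb F[U]$ and of two-term complexes with differential $U^j$, $j\ge1$. On its homology, $U$ factors as $i\circ p$ through the free module $F/V$ of rank two.

Hence $U$ kills all torsion, so each $j$ equals $1$, and there are at most two free summands. It follows that the generators of the free summands form a basis of the $\Phi$-homology of $\widehat C_0$.

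Let $g$ be such a generator. Since $i(p(g))=Ug$ is not divisible by $U^2$, neither is $p(g)$. So $p(g)$ is a generator of $F/V$ or $U$ times one. As $p$ has degree $(-1,0)$, the degree of $g$ lies in
$$\{(0,0),\ (-2,0),\ (1,-1),\ (-1,-1)\}.$$
Symmetrically, the $\Psi$-homology has dimension at most two and is supported in
$$\{(0,0),\ (0,-2),\ (-1,1),\ (-1,-1)\}.$$
All these degrees satisfy $|A|\le1$.

*Step 3: the zigzags.* By Step 1, each of two different $\delta$-gradings contains a zigzag of odd dimension. By Step 2, these two zigzags account for all of the $\Phi$- and $\Psi$-homology, so there are no others.

The ends of each zigzag satisfy $|A|\le1$, so its dimension is at most three. By Step 1, this dimension is $1$ modulo $4$. So each zigzag is a single generator, whose degree appears in both lists above. Since their $\delta$-gradings differ, $C_0$ has one generator $e$ in degree $(0,0)$ and one generator $e'$ in degree $(-1,-1)$.

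*Step 4: the differential.* By minimality and the gradings, the only possible non-zero differential is $\partial e'=UVe$. In that case $H_*(C_0)=R/(UV)$ is a torsion module on which $U$ acts non-trivially. This is impossible, because $U$ factors through the free module $F$. ∎

## 4. Proof of the Main Theorem

In the next two subsections, $T$ is cap-trivial and $Q=Q_{2k(T)}$. The link $L(Q,Q)$ is the unlink. So in either orientation,
$$C(Q,Q)\simeq R_{(0,0)}\oplus R_{(-1,-1)},$$
and $1_Q$ generates the first summand.

### 4.1. Antiparallel strands

**Proposition 4.1.** *In the antiparallel orientation, there are classes $x\in H(Q,T)$ and $y\in H(T,Q)$ of degree $(0,0)$ such that*
$$yx=1_Q,\qquad U(1_T+xy)=0,\qquad V(1_T+xy)=0.$$

*Proof.* Let $x$ and $y$ be generators of the summands $R_{(0,0)}$ in Proposition 3.3. Both are non-torsion.

By (3.2), the part of $H(Q_\infty^w,T)$ in degree $(-1,0)$ is one-dimensional. It contains $x\bar\sigma_Q$ and $\bar\sigma_T$. Both are non-zero, because (3.1) gives
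$$(x\bar\sigma_Q)\sigma_Q=Ux\neq0,\qquad(\bar\sigma_T\sigma_T)x=Ux\ne0.$$
Hence $x\bar\sigma_Q=\bar\sigma_T$. Exchanging the roles of $T$ and $Q$ gives $y\bar\sigma_T=\bar\sigma_Q$. Therefore
$$Uyx=yx\bar\sigma_Q\sigma_Q=\bar\sigma_Q\sigma_Q=U1_Q,$$
$$Uxy=xy\bar\sigma_T\sigma_T=\bar\sigma_T\sigma_T=U1_T.$$
Since $H(Q,Q)$ is free, the first line gives $yx=1_Q$. The same argument with $Q_\infty^z$, for the same classes $x$ and $y$, gives $Vxy=V1_T$. ∎

*Proof of Theorem 1.3(1).* Write $L=L(X,T)$, so that $L_Q=L(X,Q)$. The tangle $X$ either has horizontal connectivity or joins $1$ to $2$. In both cases, the default decorations put exactly one pair of basepoints on each component. So $C(X,T)$ and $C(X,Q)$ are $\mathcal{CFL}(L)$ and $\mathcal{CFL}(L_Q)$, with the same grading shift.

Since $y_*x_*\simeq\mathrm{id}$, we have
$$C(X,T)\simeq C(X,Q)\oplus E,\qquad E=\operatorname{Cone}(x_*),$$
and $\mathrm{id}+x_*y_*$ is homotopic to the projection onto $E$. By Proposition 4.1, both $U$ and $V$ are null-homotopic on $E$. By Lemma 3.1, $E$ is homotopy equivalent to a sum of boxes. ∎

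### 4.2. Parallel strands

Write $C'$ for the complex obtained from $C$ by setting $U=V$, and $H'$ for its homology. For transverse tangles, these are graded by $\delta$ and by the parity of $\mathrm{gr}_w$. The variable $U$ is even and has $\delta$-degree $-1$. The products of Lemma 2.1 descend to $C'$.

**Lemma 4.2.** *In the parallel orientation, there are an integer $m\geq0$ and even classes $u\in H'(Q,T)$ and $\bar u\in H'(T,Q)$ of $\delta$-degree $-m$ with*
$$\bar uu=U^{2m}1_Q,\qquad u\bar u=U^{2m}1_T.$$

*Proof.* The tangles $Q$ and $T$ have the same connectivity, so they are related by crossing changes. A crossing change between different arcs is a composite of two saddles. The tangle in the middle is the oriented resolution, which has no closed component.

For a crossing of an arc with itself, first attach an oriented band from the loop at that crossing to the other arc. The crossing now involves different arcs. Change it, and then undo the band. This uses four saddles.

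We obtain a cobordism $S$ from $Q$ to $T$ with an even number $2m$ of saddles, all between Conway tangles. These tangles are transverse because the orientation is parallel. Put $u=[S^w]$ and $\bar u=[\bar S^w]$, and apply Lemma 2.1(3) to each saddle and its reverse. ∎

**Proposition 4.3.** *In the parallel orientation, let $\lambda$ be the linking number of $L(Q,T)$. There are classes $x\in H'(Q,T)$ and $y\in H'(T,Q)$ of $\delta$-degrees $-\lambda$ and $\lambda$ such that $yx=1_Q$ and $U(1_T+xy)=0$.*

*Proof.* In the antiparallel orientation, Proposition 3.3 provides even non-torsion classes of $\delta$-degree $0$ in $H'(Q,T)$ and $H'(T,Q)$. By (L5), they give even non-torsion classes $x$ and $y$ in the parallel orientation. Their degrees are $-\lambda$ and $\lambda$, since $L(T,Q)$ is the mirror of $L(Q,T)$.

The even part of $H'(Q,Q)$ is $\mathbb F[U]\cdot1_Q$. The even classes $\bar ux$ and $yu$ are non-zero, since $u\bar ux=U^{2m}x$ and $yu\bar u=U^{2m}y$. Comparing degrees, we find
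$$\bar ux=U^{m+\lambda}1_Q,\qquad yu=U^{m-\lambda}1_Q.$$
Hence $U^{2m}yx=(yu)(\bar ux)=U^{2m}1_Q$, and so $yx=1_Q$. Similarly,
$$U^{4m}xy=u(\bar ux)(yu)\bar u=U^{4m}1_T.$$
So $1_T+xy$ is a torsion element of $H'(T,T)$.

By (L5), the module $H'(T,T)$ does not depend on the orientation. In the antiparallel orientation, Lemma 3.2 shows that $U$ factors through a free module. Hence $U$ kills the torsion of $H'(T,T)$. ∎

*Proof of Theorem 1.3(2).* Write $L=L(X,T)$. As in part (1), Proposition 4.3 gives
$$H'(X,T)\cong H'(X,Q)[-\lambda]\oplus E,$$
where $U$ acts as zero on $E$. If $L$ has two components, this is the claim.

If $L$ is a knot, it carries four basepoints. By (L4), $H'(X,T)$ is then the sum of two copies of $HFK'(L)[-\frac12]$, and likewise for $L_Q$. The claim follows from the uniqueness of the decomposition of a finitely generated graded $\mathbb F[U]$-module into cyclic summands. ∎

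### 4.3. Double tangles

*Proof of the Main Theorem.* Let $X$ be the mirror of the pattern tangle, so that $P(K)=L(X,T_K)$ and $\gamma_P=\gamma_X$. The strands of $T_K$ are antiparallel for winding number $0$ and parallel for winding number $\pm2$.

By Theorem 1.1, $k(T_K)=2\tau(K)$. Moreover, $L(X,Q_{4\tau(K)})=J$, and the link $L(Q_{4\tau(K)},T_K)=C_{2,4\tau(K)}(K)$ has linking number $2\tau(K)$. Theorem 1.3 now gives both splittings.

It remains to count and grade the additional summands. By (M1) and Theorem 1.1,
$$2\dim\widehat{HFK}(P(K))=2\dim\widehat{HFK}(J)+n(P,K).$$
A box contributes four generators to $\widehat{HFK}$, and a summand $\mathbb F[U]/U$ of $HFK'$ contributes two. This gives the stated numbers.

The bigraded module $HFK^-(K)$ determines $\gamma_{T_K}$ with its relative bigrading, by the graded form of Theorem 1.1 [Zib22, Theorem 4.1] and conjugation symmetry. By (M1), it therefore determines $\widehat{HFK}(P(K))$ up to an overall shift of the bigrading. Symmetry fixes the Alexander grading.

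Each additional summand contributes an even number of generators to a single $\delta$-grading. So, modulo $2$, the $\delta$-graded Poincaré polynomial of $\widehat{HFK}(P(K))$ equals that of $\widehat{HFK}(J)$, shifted by $-2\tau(K)$ in case (2). This polynomial is non-zero modulo $2$, since $\dim\widehat{HFK}(J)$ is odd. This fixes the absolute $\delta$-grading.

Subtracting the contribution of $J$ from the Poincaré polynomial of $\widehat{HFK}(P(K))$ now gives the gradings of the additional summands. ∎

## 5. Concordance invariants and sharpness

*Proof of Corollary 1.4.* A box becomes acyclic after inverting $U$ or $V$. So the complexes of $P(K)$ and $P_{-2\tau(K)}(O)$ are stably equivalent. All the listed invariants depend only on the stable equivalence class [Hom17, DHST21]. ∎

*Proof of Corollary 1.5.* Compare the free summands in part (2) of the Main Theorem. For $P=C_{2,q}$, we have $J=T_{2,q-4\tau(K)}$. Finally, $\upsilon(T_{2,j})$ equals $-\frac{j-1}2$ for odd $j>0$ and $-\frac{j+1}2$ for odd $j<0$. ∎

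*Proof of Proposition 1.6.* (1) Here $J=T_{2,-1}$ is the unknot. The satellite is an L-space knot [Hed09] with Alexander polynomial $t^3-t^2+1-t^{-2}+t^{-3}$. Hence its $HFK^-$ has a summand $\mathbb F[U]/U^2$. Modulo $V$, a box contributes only summands $\mathbb F[U]/U$.

(2) Chen's inequality [Che16, Theorem 1.3] gives
$$\Upsilon_K(2t)-t\le\Upsilon_{C_{2,1}(K)}(t)\le\Upsilon_K(2t)\qquad(0\le t\le1).$$
Choose $j$ with $1/j<\min(t,1-t)$, and let $K_0=T_{j,j+1}\,\#\,{-T_{2,j(j-1)+1}}$. Then $\tau(K_0)=0$.

On $[0,1]$, the function $\Upsilon_{T_{j,j+1}}$ is convex with its first singularity at $2/j$, while $\Upsilon_{T_{2,j(j-1)+1}}$ is linear with the same initial slope [OSS17a]. Together with the symmetry $\Upsilon(s)=\Upsilon(2-s)$, this gives $\Upsilon_{K_0}(2t)>0$. Now take connected sums of copies of $K_0$.

(3) The knot $T_{3,4}\,\#\,{-T_{2,7}}$ has $\tau=0$. It has $\varphi_2\ne0$, so $\varepsilon\ne0$ [DHST21]. Let $K$ be this knot or its mirror, whichever has $\varepsilon=-1$. Then $\tau(C_{2,1}(K))=1$ by [Hom14, Theorem 1].

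Let $P=W^+\circ C_{2,1}$. Then $P(O)$ is the unknot, while $\tau(P(K))=1$ by [Hed07]. The pattern $P$ has winding number zero and wrapping number at most four. Its wrapping number is even and non-zero, and it is not two by Corollary 1.4. ∎
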